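\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ebold}{\mathbf{e}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\sca}{\mathfrak{s}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Sh}{\hat{\Sigma}}
\newcommand{\mh}{\hat{m}}
\newcommand{\femp}{f_{\mathrm{emp}}}
\newcommand{\ftheo}{f_{\mathrm{theo}}}
\newcommand{\fdet}{f_{\mathrm{det}}}
\newcommand{\step}[1]{\smallskip\noindent$\bullet$ \textit{#1.}\ }

\title{Risk underestimation in high-dimensional quadratic programs\\ with arbitrary constraints: Universality}
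\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Markowitz problem and other quadratic programs whose mean and covariance are estimated from $n$ observations of $p$ variables, with $p$ and $n$ of the same order. El Karoui (2010) found the limit of the empirical efficient frontier for a fixed number of linear constraints, when the data are scale mixtures of Gaussian vectors and $p<n$.

We replace the Gaussian vector by any isotropic vector whose squared marginals are uniformly integrable and whose quadratic forms obey a weak law of large numbers. Its coordinates may be dependent and may have only two moments. We show that, to first order, the optimal value is deterministic and is the same as in the elliptical model. This holds for \emph{every} feasible set, convex or not, and for every positive finite limit of $p/n$. The condition on quadratic forms is necessary, and uniform integrability cannot be dropped.

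We give explicit formulas for any number of linear equality constraints and for convex constraints. Gaussian data remain the least affected by risk underestimation when the constraints do not involve the sample mean, but this ordering can fail when the sample mean enters the problem.

The main tool is a structural result: the departure from normality of such a vector is governed by a set of directions of subexponential metric entropy.
\end{abstract}

\section{Introduction}

An optimizer that is given estimated parameters adapts to the estimation noise, and the value it reports tends to be too good. Portfolio selection [Markowitz (1952)] is the classical example. Given $p$ assets whose returns have mean $\mu$ and covariance $\Sigma$, one solves
\begin{equation}\label{eq:QP}
\min_{w\in\R^p}w'\Sigma w\quad\text{subject to}\quad v_j'w=u_j,\quad 1\le j\le k,
\end{equation}
where $v_k=\mu$, so that the last constraint prescribes the expected return. Let $V$ have columns $v_j$, let $U$ have entries $u_j$, and put $M=V'\Sigma^{-1}V$. The minimum is $\ftheo=U'M^{-1}U$. In practice $\mu$ and $\Sigma$ are replaced by their sample versions $\hat\mu$ and $\Sh$, and one obtains another value, $\femp$.

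El Karoui (2010), hereafter EK, compared the two values in the model
\begin{equation}\label{eq:model}
X_i=\mu+\lambda_i\Sigma^{1/2}Y_i,\qquad 1\le i\le n,
\end{equation}
with $Y_i$ standard Gaussian. Suppose that the $\tau_i=\lambda_i^2$ are i.i.d., positive, with law $G$ of mean one. For $0<a<1$, define $\sca(a)$ and $\kappa(a)$ by
\begin{equation}\label{eq:s}
\int\frac{dG(\tau)}{1+a\tau\sca(a)}=1-a,\qquad \kappa(a)=\frac a{1-a}.
\end{equation}
Theorem 5.1 of EK says that if $p/n\to\rho<1$, $k$ is fixed and $M$ is well conditioned, then
\begin{equation}\label{eq:EK}
\femp\simeq U'\bigl(\sca(\rho)M+\kappa(\rho)e_ke_k'\bigr)^{-1}U .
\end{equation}
It follows that, asymptotically, $\femp^{(E)}\le\femp^{(G)}\le\ftheo$. The superscripts refer to this elliptical model and to the Gaussian model ($\lambda_i=1$).

Two questions remain. For which laws of $Y_i$ do these conclusions hold? And what happens under the constraints used in practice? These are numerous (a ban on short sales already gives $p$ of them) and often nonconvex (limits on the number of positions, round lots).

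When the solution is a function of a matrix inverse, random matrix theory applies. Data with independent coordinates are treated in Bai, Liu and Wong (2009) and Bodnar, Hautsch, Okhrin and Parolya (2024), and regularized inverses under concentration assumptions in El Karoui and K\"osters (2011). Yaskov (2016) showed that a weak law for quadratic forms is necessary and sufficient for the Mar\v{c}enko--Pastur law to hold for all projections of $Y_i$. For long-only portfolios, Kondor, Papp and Caccioli (2017) give replica computations.

For general sets, the closest results concern the universality of constrained least squares. Oymak and Tropp (2018) take independent symmetric entries with more than four moments. They prove a lower bound on the restricted minimum singular value for all sets, and a matching upper bound for convex sets. Abbasi, Salehi and Hassibi (2019) allow dependent subexponential coordinates, with separable convex penalties. Montanari and Saeed (2022) allow nonconvex problems, provided that the optimization can be confined to directions in which $Y_i$ is asymptotically Gaussian. Koehler and Sohn (2026) remove that proviso for convex domains by means of self-concordant barriers, under hypotheses that include a variance bound for quadratic forms. Convex problems with concentrated non-Gaussian data are also studied by Yaakoubi, Louart, Tiomoko and Liao (2026) and by Zhang, Louart, Tiomoko and Liao (2026).

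We prove a two-sided universality theorem with no condition on the feasible set. It requires no convexity, no delocalization, no independence of coordinates and no moment beyond the second. We do not know of an earlier result of this kind, even for independent entries. Among laws with uniformly integrable squared marginals, our condition on $Y_i$ is also necessary.

The difficulty is that $Y_i'x$ need not be close to Gaussian, so the usual replacement argument does not apply. We show that the unit ball splits into $e^{o(n)}$ cells such that, within a cell with center $v$, the process $Y_i'(x-v)$ is nearly Gaussian and nearly independent of $Y_i'v$. Only one non-Gaussian direction is then left in each cell, and a rotation removes it. The partition plays the role that the separation of large coordinates plays in Oymak and Tropp (2018). Here there are no preferred coordinates, and we obtain it by an information-theoretic argument.

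Section~\ref{sec:main} states the main theorems. Section~\ref{sec:structure} constructs the partition, and Section~\ref{sec:univ} proves the theorems. Section~\ref{sec:frontier} gives explicit frontiers, compares the Gaussian and elliptical cases, and shows that the assumptions are needed.

\section{Quadratic programs with arbitrary constraints}\label{sec:main}

\subsection{The model}

Throughout, $p/n\to\rho\in(0,\infty)$ and $\Sigma$ is positive definite. The data follow \eqref{eq:model}, where the $Y_i$ are i.i.d. copies of a vector $Y\in\R^p$ with $\E Y=0$ and $\E YY'=\id_p$. We write $\|\cdot\|$ for the Euclidean norm and $\ebold$ for a vector of ones. We make three assumptions:
\begin{gather}
\lim_{K\to\infty}\sup_n\frac1n\sum_{i=1}^n\tau_i1_{\tau_i>K}=0,\tag{L}\\
\lim_{K\to\infty}\sup_p\sup_{\|v\|=1}\E\bigl[(Y'v)^21_{|Y'v|>K}\bigr]=0,\tag{UI}\\
\delta_p:=\sup_{0\preceq A\preceq\id_p}\frac1p\,\E\bigl|Y'AY-\tr(A)\bigr|\to0.\tag{QF}
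\end{gather}
The $\lambda_i$ are deterministic until Section~\ref{sec:frontier}. If they are i.i.d. with a second moment and independent of the $Y_i$, then (L) holds almost surely and we condition on them.

Assumption (QF) is the condition of Yaskov (2016). Both (UI) and (QF) hold when the coordinates of $Y$ are i.i.d., with any fixed law of mean zero and variance one; this follows by truncation. They also hold for isotropic log-concave vectors [see Pajor and Pastur (2009) for (QF)].

The \emph{reference model} is \eqref{eq:model} with the same $\mu$, $\Sigma$ and $\lambda_i$, and with independent standard Gaussian vectors $Z_i$ in place of the $Y_i$. It satisfies all three assumptions.

We normalize $\Sh$ by $n$; using $n-1$ would change nothing. Put $\sigma(w)^2=w'\Sigma w$, $\hat\sigma(w)^2=w'\Sh w$, and
\[
\mh=\frac1n\sum_{i=1}^n\lambda_iY_i,\qquad q(x)=\frac1n\sum_{i=1}^n\tau_i(Y_i'x)^2 .
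\]
In the coordinates $x=\Sigma^{1/2}w$,
\begin{equation}\label{eq:white}
\sigma(w)=\|x\|,\qquad \hat\mu'w=\mu'w+\mh'x,\qquad \hat\sigma(w)^2=q(x)-(\mh'x)^2 .
\end{equation}
Let $\bar\tau$ be the average of the $\tau_i$. In $\|\mh\|^2$, the off-diagonal terms sum to a centered variable of variance at most $2\bar\tau^2p/n^2$. The diagonal terms obey the law of large numbers, because $\|Y\|^2/p$ is uniformly integrable. Hence
\begin{equation}\label{eq:B}
P(\|\mh\|\le B)\to1,\qquad\text{where } B=1+(\bar\tau p/n)^{1/2}.
\end{equation}

\subsection{The main theorems}

Fix $L>0$. Let $T\subset\R^p$ be nonempty and bounded. Call $\phi:T\times\R\to\R$ \emph{admissible} if it is $L$-Lipschitz in its second argument and $\inf_T\phi(x,0)>-\infty$. No regularity in $x$ is required. Define
\[
\V_Y(T,\phi)=\inf_{x\in T}\bigl\{q(x)+\phi(x,\mh'x)\bigr\},
\]
and let $\V_Z(T,\phi)$ be the same quantity in the reference model. We write $\med$ for the smallest median.

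\begin{theorem}\label{thm:main}
Assume \textup{(L)}, \textup{(UI)} and \textup{(QF)}. For every $\eta>0$,
\[
\sup_{T,\phi}P\bigl(|\V_Y(T,\phi)-\med\V_Z(T,\phi)|>\eta\bigr)\to0,
\]
where the supremum is over all nonempty subsets $T$ of the unit ball and all admissible $\phi$.
\end{theorem}

By scaling, any fixed radius can replace the radius one. In view of \eqref{eq:white} and \eqref{eq:B}, the theorem covers the mean--variance problem
\begin{equation}\label{eq:MV}
\inf_{w\in\C}\bigl\{w'\Sh w-2\gamma\hat\mu'w+c(w)\bigr\}
\end{equation}
whenever $\sup_\C\sigma$ and $\gamma$ stay bounded and $c(w)-2\gamma\mu'w$ is bounded below. The set $\C$ and the cost $c$ are otherwise arbitrary. With $\lambda_i=1$ and $\phi=0$, it gives the universality of the restricted minimum singular value on every subset of the ball.

The theorem also locates the optimal weights. Suppose that, in the reference model, the infimum over a deterministic set $T_1\subset T$ exceeds the infimum over $T$ by a fixed amount with high probability. Then near-minimizers avoid $T_1$ for every $Y$ that satisfies our assumptions. The set $T_1$ may be defined through the true risk or through linear functionals of $w$.

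We now allow unbounded sets and hard constraints on the estimated return. For any $Q\subset\R^p\times\R$, let
\[
\femp(Q)=\inf\{w'\Sh w:(w,\hat\mu'w)\in Q\},
\]
with $\inf\emptyset=\infty$. Exact feasibility can depend on fine features of the data, such as discreteness, so we need a tolerance. Let $\femp^\eta(Q)$ be the infimum of $s^2$ over all $s\ge0$ and $(w,r)\in Q$ such that
\[
|\hat\mu'w-r|\le\eta(\sigma(w)+s)\qquad\text{and}\qquad\hat\sigma(w)\le s+\eta(\sigma(w)+s).
\]
This tolerance does not depend on the scale of $w$.

\begin{theorem}\label{thm:hard}
Assume \textup{(L)}, \textup{(UI)} and \textup{(QF)}, and fix $\eta\in(0,1]$. There is a deterministic $\fdet\in[0,\infty]$, which depends on $n,\eta,\mu,\Sigma,(\lambda_i)$ and $Q$ but not on the law of $Y$, such that
\[
\femp^\eta(Q)\le\fdet\le\femp(Q)
\]
with probability tending to one, uniformly in $\mu$, $\Sigma$ and $Q$.
\end{theorem}

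Thus, up to the tolerance, a risk level is attainable with our data if and only if it is attainable with elliptical data. Section~\ref{sec:frontier} removes the tolerance in the main cases of interest.

\section{On the non-Gaussian directions of $Y$}\label{sec:structure}

This section does not use (L) or (UI). Let $\varphi(w)=\E e^{\ii Y'w}$ and
\[
S(w)=\E\bigl[(\ii Y+w)e^{\ii Y'w}\bigr]=\nabla\varphi(w)+\varphi(w)w\in\mathbb C^p .
\]
The map $S$ vanishes identically exactly when $Y$ is Gaussian. Let $\mathcal S_R$ be the set of real and imaginary parts of $S(w)$ for $\|w\|\le R$. By isotropy, it lies in the ball of radius $1+R$. The letter $g$ always denotes a standard Gaussian vector independent of everything else.

\begin{theorem}\label{thm:entropy}
Assume \textup{(QF)}. For fixed $R,\alpha>0$, the set $\mathcal S_R$ can be covered by $e^{o(p)}$ balls of radius $\alpha$. Consequently, $\E\sup_{s\in\mathcal S_R}|g's|=o(\sqrt p)$.
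\end{theorem}

Results in the tradition of Sudakov (1978) and Diaconis and Freedman (1984) say that most marginals of $Y$ are nearly Gaussian. Theorem~\ref{thm:entropy} gives information in all directions. It says that $e^{\|w\|^2/2}\varphi(w)$ has low gradient complexity, a notion due to Chatterjee and Dembo (2016) and Eldan (2018).

The proof rests on the next lemma. The device of observing a vector in Gaussian noise, so as to make its conditional covariance small, comes from Eldan (2020) and El Alaoui and Montanari (2022).

\begin{lemma}\label{lem:channel}
Assume \textup{(QF)} and fix $R_0,\eps>0$. For each $p$, let $x=(x_1,x_2)\in\R^p\times\R^p$ be a random vector with finitely many values and $\|x\|\le R_0$. Suppose that each inner product $x_a'x_b$ takes its values in an interval of length $1/p$. Then there is $t\in[\eps p,2\eps p]$ such that, with $z=\sqrt t\,x+g$ and $m_a=\E(x_a|z)$,
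\[
\E\bigl[(x_2-m_2)'S(x_1)\bigr]\to0 .
\]
\end{lemma}

\begin{proof}
Take $Y$ independent of $(x,g)$.

\step{Choice of $t$}
Let $\pi_\zeta$ be the law of $x$ given $z=\zeta$, and let $\Omega(\zeta)$ be its covariance matrix. We use the standard identity
\[
\frac d{dt}\E\tr\Omega(z)=-\E\|\Omega(z)\|_\HS^2
\]
[see El Alaoui and Montanari (2022)]. Since $0\le\tr\Omega\le R_0^2$, some $t\in[\eps p,2\eps p]$ satisfies
\begin{equation}\label{eq:HS}
\E\|\Omega(z)\|_\HS^2\le R_0^2/(\eps p).
\end{equation}

Fix $\theta\in\R^2$. Let $m_\theta(\zeta)$ and $\Omega_\theta(\zeta)$ be the mean and covariance of $x_\theta=\theta_1x_1+\theta_2x_2$ under $\pi_\zeta$. Then $\|\Omega_\theta\|_\HS\le\|\theta\|^2\|\Omega\|_\HS$. Put
\[
\Xi(\zeta)=\bigl|Y'\Omega_\theta(\zeta)Y-\tr\Omega_\theta(\zeta)\bigr|+\|\Omega_\theta(\zeta)Y\| .
\]
Split the spectrum of $\Omega_\theta(z)$ at $K/p$. We apply (QF) to the lower part. The upper part has trace at most $(p/K)\|\Omega_\theta(z)\|_\HS^2$. Since $Y$ is isotropic and independent of $z$,
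\[
\E\,\Xi(z)\le K\delta_p+\frac{2p}K\E\|\Omega_\theta(z)\|_\HS^2+\bigl(\E\|\Omega_\theta(z)\|_\HS^2\bigr)^{1/2}.
\]
Letting $p\to\infty$ and then $K\to\infty$, we get $\E\,\Xi(z)\to0$.

\step{Moving $z$ in the direction of $Y$}
Let $h=t^{-1/2}(\theta_1Y,\theta_2Y)$ and $A_K=\{\|h\|\le K,\ |h'g|\le K\}$. We have $\E(h'g)^2=\E\|h\|^2\le\|\theta\|^2/\eps$, so $P(A_K^c)\le2\|\theta\|^2/(\eps K^2)$.

On $A_K$, for $r\in[0,1]$, the Gaussian density at $g$ is at most $e^{K+K^2/2}$ times the density at $g+rh$. A change of variables, conditional on $(x,Y)$, gives
\[
\E\bigl[1_{A_K}\Xi(z+rh)\bigr]\le e^{K+K^2/2}\,\E\,\Xi(z).
\]
Therefore
\begin{equation}\label{eq:Xi}
I:=\int_0^1\Xi(z+rh)\,dr\to0\qquad\text{in probability.}
\end{equation}

\step{Conditional normality}
The measure $\pi_{z+rh}$ is proportional to $e^{rY'x_\theta}\pi_z$. So the function
\[
\Lambda(r)=\log\int e^{rY'(x_\theta-m_\theta(z))}\,d\pi_z
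\]
satisfies $\Lambda(0)=\Lambda'(0)=0$ and $\Lambda''(r)=Y'\Omega_\theta(z+rh)Y$. For the same reason,
\[
\frac d{dr}m_\theta(z+rh)=\Omega_\theta(z+rh)Y,
\]
so $\|m_\theta(z+rh)-m_\theta(z)\|\le I$ for $r\in[0,1]$. Now $\tr\Omega_\theta(\zeta)=\int\|x_\theta\|^2d\pi_\zeta-\|m_\theta(\zeta)\|^2$, and $\|x_\theta\|^2$ is constant up to $2\|\theta\|^2/p$. Hence
\[
|\Lambda''(r)-\tr\Omega_\theta(z)|\le\Xi(z+rh)+2\|\theta\|R_0I+2\|\theta\|^2/p .
\]
Let $\Gamma$ be the $2\times2$ matrix with entries $\Gamma_{ab}=\E[(x_a-m_a)'(x_b-m_b)\,|\,z]$. It is bounded, and $\tr\Omega_\theta(z)=\theta'\Gamma\theta$. Put $\xi_a=Y'(x_a-m_a)$. Integrating twice and using \eqref{eq:Xi}, we obtain, for each $\theta$,
\[
\log\int e^{\theta_1\xi_1+\theta_2\xi_2}\,d\pi_z-\tfrac12\theta'\Gamma\theta\to0\qquad\text{in probability.}
\]

Every subsequence has a further subsequence along which this holds almost surely for all rational $\theta$. Fix such an outcome, and a subsequence along which $\Gamma$ converges to some $\Gamma^\infty$. The Laplace transforms converge at rational points, and hence everywhere by convexity. So the law of $(\xi_1,\xi_2)$ under $\pi_z$ converges to $\mathcal N(0,\Gamma^\infty)$, with bounded exponential moments. Under the limit law, $(\ii\xi_2+\Gamma^\infty_{12})e^{\ii\xi_1}$ has mean zero, by Gaussian integration by parts. It follows that
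\begin{equation}\label{eq:stein}
\int(\ii\xi_2+\Gamma_{12})e^{\ii\xi_1}\,d\pi_z\to0
\end{equation}
in probability. The convergence also holds in $L^1$, because $\E\xi_2^2\le R_0^2$.

\step{Conclusion}
By the definition of $S$,
\[
\E\bigl[(x_2-m_2)'S(x_1)\bigr]=\E\Bigl[e^{\ii Y'm_1}\bigl(\ii\xi_2+(x_2-m_2)'x_1\bigr)e^{\ii\xi_1}\Bigr].
\]
We have $|(x_2-m_2)'x_1-\Gamma_{12}|\le1/p+|m_2'(x_1-m_1)|$. The last term has second moment at most $R_0^2\,\E\|\Omega(z)\|_\HS$, which tends to zero by \eqref{eq:HS}. We may therefore replace $(x_2-m_2)'x_1$ by $\Gamma_{12}$. Conditioning on $(z,Y)$ and using \eqref{eq:stein} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Suppose that the covering bound fails. Then, for some $c>0$ and along a subsequence, there are $e^{2cp}$ points $w$ with $\|w\|\le R$ at which the vectors $\operatorname{Re}S(w)$ are $\alpha$-separated. (The case of imaginary parts is identical.)

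Consider the pairs $(x_1,x_2)=(w,\operatorname{Re}S(w))$. Their norms are at most $R_0=1+2R$. By the pigeonhole principle, we can keep $e^{cp}$ of them on which each $x_a'x_b$ varies by at most $1/p$. Let $x$ be uniform on these pairs, and apply Lemma~\ref{lem:channel} with $\eps=c/(2R_0^2)$. We get
\[
\E\|x_2-m_2\|^2=\E[(x_2-m_2)'x_2]=\operatorname{Re}\E[(x_2-m_2)'S(x_1)]\to0 .
\]
Since the values of $x_2$ are separated, $x$ can be recovered from $z$ with probability tending to one. By Fano's inequality, the mutual information of $x$ and $z$ is at least $(1-o(1))cp$. But the capacity of the Gaussian channel bounds it by $tR_0^2/2\le cp/2$. This is a contradiction.

Finally, a cover by $N$ balls of radius $\alpha$ gives
\[
\E\sup_{\mathcal S_R}|g's|\le\alpha\sqrt p+(1+R+\alpha)\sqrt{2\log(2N)} .
\]
As $\alpha$ is arbitrary, the second claim follows.
\end{proof}

Here is the form in which we use the theorem. Let $Z$ and $\widetilde Z$ be standard Gaussian vectors, independent of each other and of $Y$.

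\begin{proposition}\label{prop:cells}
Assume \textup{(QF)}. The ball of radius $2$ in $\R^p$ has a partition into $e^{o(p)}$ cells $D$, each with a center $v=v_D$ of norm at most $2$, with the following property. For each fixed $k$, the bounded Lipschitz distance between the laws of
\[
(Y'x_j)_{j\le k}\qquad\text{and}\qquad\bigl(Y'v+Z'(x_j-v)\bigr)_{j\le k}
\]
tends to zero, uniformly over $D$ and $x_1,\dots,x_k\in D$. With the same partition, this also holds with $\widetilde Z$ in place of $Y$.
\end{proposition}

\begin{proof}
\step{The partition}
Fix $R>0$ and an integer $J\ge1$. Let $\mathcal K$ be the closed convex hull of $\mathcal S_R\cup(-\mathcal S_R)$. For $\|x\|\le2$, let $d(N)$ be the squared distance from $x$ to $N\mathcal K$. The function $d$ is nonincreasing and takes values in $[0,4]$. So some $N\in\{1,2,4,\dots,2^{J-1}\}$ satisfies $d(N)-d(2N)\le4/J$.

Let $v_0$ be the projection of $x$ on $N\mathcal K$, and let $u_0=x-v_0$. Both have norm at most $2$. For $r=J^{-1/2}$ we have $(1+r)v_0\in2N\mathcal K$, so
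\[
2r\,u_0'v_0-r^2\|v_0\|^2\le d(N)-d(2N)\le4/J .
\]
Thus $u_0'v_0\le4/\sqrt J$. Since $v_0$ is a projection on a symmetric convex set containing $\mathcal S_R$, we also have $|u_0's|\le u_0'v_0$ for all $s\in\mathcal S_R$.

The point $v_0$ lies in the intersection of $2^J\mathcal K$ with the ball of radius $2$. This set has Gaussian width $o(\sqrt p)$ by Theorem~\ref{thm:entropy}. Sudakov's inequality bounds $\alpha\sqrt{\log(\text{covering number at scale }\alpha)}$ by a constant times the Gaussian width. So, for each fixed $\alpha$, the set contains an $\alpha$-net with $e^{o(p)}$ points. Assign $x$ to a net point $v$ within distance $\alpha$ of $v_0$.

Given $R$ and $\delta>0$, take $J$ large and $\alpha$ small. We obtain $e^{o(p)}$ cells in which
\begin{equation}\label{eq:cell}
|(x-v)'v|\le\delta\qquad\text{and}\qquad\sup_{s\in\mathcal S_R}|(x-v)'s|\le\delta .
\end{equation}
By a diagonal argument, we can let $R\to\infty$ and $\delta\to0$ slowly and still have $e^{o(p)}$ cells.

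\step{Characteristic functions}
For $t\in\R^k$, put $a=(\sum_jt_j)v$ and $b=\sum_jt_j(x_j-v)$. Then
\[
\frac d{dr}\Bigl[e^{r^2\|b\|^2/2}\varphi(a+rb)\Bigr]=e^{r^2\|b\|^2/2}\bigl[b'S(a+rb)-(a'b)\varphi(a+rb)\bigr].
\]
For $r\in[0,1]$ we have $\|a+rb\|\le2\|t\|_1$. Once $R\ge2\|t\|_1$, integration and \eqref{eq:cell} give
\[
\bigl|\varphi(a+b)-e^{-\|b\|^2/2}\varphi(a)\bigr|\le(2\|t\|_1+\|t\|_1^2)\,\delta .
\]
The left side is the difference between the two characteristic functions at $t$. Both families of laws are tight, so L\'evy's theorem, applied along subsequences, proves the claim. For $\widetilde Z$ we have $S=0$, and the same computation applies.
\end{proof}

\section{Universality of the optimal value}\label{sec:univ}

\subsection{On finite sets}\label{sec:finite}

In this subsection, the $\lambda_i$ take their values in a fixed finite set. The set $T$ is a finite subset of the ball of radius $2$, with $\log|T|\le C_0n$ for a fixed $C_0$. All estimates are uniform in such $T$ and in admissible $\phi$.

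For an array $\xi=(\xi_{i,x})_{i\le n,\,x\in T}$, put
\[
H_\xi(x)=\frac1n\sum_i\tau_i\xi_{i,x}^2+\phi\Bigl(x,\frac1n\sum_i\lambda_i\xi_{i,x}\Bigr).
\]
Then $\V_Y=\min_TH_\xi$ for $\xi_{i,x}=Y_i'x$. Let $H^{(i)}$ be the same function with row $i$ replaced by zeros. We have $H_\xi(x)=H^{(i)}(x)+\ell_x(\xi_{i,x})/n$, where
\[
\ell_x(t)=\tau_it^2+n\bigl[\phi(x,r_x+\lambda_it/n)-\phi(x,r_x)\bigr],\qquad r_x=\frac1n\sum_{j\ne i}\lambda_j\xi_{j,x}.
\]
The function $\ell_x$ does not depend on row $i$, and
\begin{equation}\label{eq:ell}
-L^2/4\le\tau_it^2-L|\lambda_it|\le\ell_x(t)\le2\tau_it^2+L^2/4 .
\end{equation}

Upper deviations of $\V_Y$ may have heavy tails. Lower deviations do not, and this will let us take a union bound over the cells.

\begin{lemma}\label{lem:tail}
For each $\eta>0$ there is $c>0$ such that $P(\V_Y\le\E\V_Y-\eta)\le e^{-cn}$. Moreover, $\E|\V_Y-\E\V_Y|\to0$.
\end{lemma}

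\begin{proof}
Let $\Delta_i=n(\V_Y-\min H^{(i)})$, and let $x_i$ minimize $H^{(i)}$. Then $x_i$ is independent of $Y_i$. By \eqref{eq:ell},
\[
-L^2/4\le\Delta_i\le2\tau_i(Y_i'x_i)^2+L^2/4 .
\]
By (UI), there is $K$ such that $\E[(\Delta_i-K)_+\,|\,Y_j,j\ne i]\le\eta/2$. Let $\E_i$ denote expectation given $Y_1,\dots,Y_i$. Then
\[
n(\V_Y-\E\V_Y)=\sum_i(\E_i-\E_{i-1})\Delta_i\ge\sum_i(\E_i-\E_{i-1})\min(\Delta_i,K)-n\eta/2 .
\]
The last sum is a martingale with bounded increments, and Azuma's inequality gives the first claim.

For the second, add a constant to $\phi$ so that $\min_T\phi(x,0)=0$. Then $\V_Y\ge-L^2/4$, because $q(x)\ge(\mh'x)^2$. Also $\E\V_Y$ is bounded above, as we see by evaluating the objective at a minimizer of $\phi(\cdot,0)$. So $\E|\V_Y-\E\V_Y|=2\E(\E\V_Y-\V_Y)_+\to0$.
\end{proof}

\begin{lemma}\label{lem:onecell}
If $T$ lies in a single cell of Proposition~\ref{prop:cells}, then $\E\V_Y-\E\V_Z\to0$, uniformly over the cells.
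\end{lemma}

\begin{proof}
Let $v$ be the center of the cell, and let $\mathbf Z$ be the matrix with rows $Z_i'$. For $y\in\R^n$, let $\Theta(y)$ be the expectation, over $\mathbf Z$, of $\min_TH_\xi$ for the array $\xi_{i,x}=y_i+Z_i'(x-v)$. Put $y=(Y_i'v)_i$ and $\tilde y=(\widetilde Z_i'v)_i$, where the $\widetilde Z_i$ are new standard Gaussian vectors.

\step{Replacing the rows}
We claim that $\E\V_Y-\E\Theta(y)\to0$. We use Lindeberg's method on a smoothed minimum, as in Korada and Montanari (2011). For fixed $\beta>0$, the quantity
\[
F=-\frac1{\beta n}\log\sum_{x\in T}e^{-\beta nH_\xi(x)}
\]
is within $C_0/\beta$ of $\min_TH_\xi$. Replace the rows $(Y_i'x)_x$ by $(Y_i'v+Z_i'(x-v))_x$, one at a time.

At step $i$, condition on the other rows. Let $\langle\cdot\rangle$ denote the average for the probability measure on $T$ proportional to $e^{-\beta nH^{(i)}}$. Then $F$ is the sum of a term that does not involve row $i$ and of $-(\beta n)^{-1}\log W$, where
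\[
W=\bigl\langle e^{-\beta\ell_x(\xi_{i,x})}\bigr\rangle .
\]
It suffices to show that the two versions of the row give values of $\E\log W$ that differ by $o(1)$, uniformly in $i$ and in the other rows.

By \eqref{eq:ell} and the definition of $\ell_x$, the functions $e^{-\beta\ell_x}$ are uniformly bounded and uniformly Lipschitz. The moment $\E W^k$ is an average, over $x_1,\dots,x_k\in T$, of $\E\prod_je^{-\beta\ell_{x_j}(\xi_{i,x_j})}$. By Proposition~\ref{prop:cells}, it changes by $o(1)$. Since $W$ is bounded, polynomial approximation shows that $\E\log\max(W,e^{-K})$ also changes by $o(1)$, for each fixed $K$. Finally, by Jensen's inequality,
\[
0\le\log\max(W,e^{-K})-\log W=(-\log W-K)_+\le\bigl\langle(\beta\ell_x(\xi_{i,x})-K)_+\bigr\rangle .
\]
By \eqref{eq:ell} and (UI), the expectation of the right side tends to zero as $K\to\infty$, uniformly, for both versions of the row.

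So $\E F$ changes by $o(1)$ in total. Letting $\beta\to\infty$ proves the claim. The same argument gives $\E\V_Z-\E\Theta(\tilde y)\to0$.

\step{Rotating the remaining direction}
Group the indices $i$ into blocks according to the value of $\lambda_i$. Let $O$ be an orthogonal matrix that acts separately on each block and fixes the indicator vector of each block. The function $H_\xi$ is unchanged when $O$ is applied to every column of $\xi$, and $O\mathbf Z$ has the law of $\mathbf Z$. Hence $\Theta(Oy)=\Theta(y)$.

Both $y$ and $\tilde y$ have i.i.d. centered entries of variance $\|v\|^2$, with uniformly integrable squares. Choose $O$ so that, in each block, it sends the centered part of $y$ to a nonnegative multiple of the centered part of $\tilde y$. The contribution of a block to $\|Oy-\tilde y\|^2$ has two parts:
\begin{itemize}
\item the block size times the squared difference of the two block means, which has expectation at most $8$;
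\item the squared difference of the norms of the two centered parts, which has expectation $o(n)$ by the law of large numbers in $L^1$.
\end{itemize}
The number of blocks is bounded, so $\E\|Oy-\tilde y\|^2=o(n)$. Since $\E\|\mathbf Z\|_{\mathrm{op}}=O(\sqrt n)$, we have, for all $y_1,y_2\in\R^n$,
\[
|\Theta(y_1)-\Theta(y_2)|\le C\,\frac{\|y_1-y_2\|}{\sqrt n}\Bigl(1+\frac{\|y_1\|+\|y_2\|}{\sqrt n}\Bigr).
\]
The Cauchy--Schwarz inequality now gives $\E\Theta(y)-\E\Theta(\tilde y)\to0$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the two samples independent. It is enough to show that $\V_Y-\V_Z\to0$ in probability, uniformly in $T$ and $\phi$. Indeed, $\V_Z$ lies on either side of its median with probability at least $1/2$, independently of $\V_Y$. We normalize $\inf_T\phi(x,0)=0$, and we omit $\phi$ from the notation when it does not change.

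\step{Finite sets}
Work first in the setting of Section~\ref{sec:finite}. Let $v^*$ be the minimum of $\E\V_Z(T\cap D)$ over the cells $D$ that meet $T$. We have $\V_Y(T)=\min_D\V_Y(T\cap D)$, and there are $e^{o(n)}$ cells. By Lemmas~\ref{lem:tail} and~\ref{lem:onecell} and a union bound, $\V_Y(T)\ge v^*-o_P(1)$. The cell that attains $v^*$ gives $\V_Y(T)\le v^*+o_P(1)$. The same holds for $\V_Z(T)$, so
\begin{equation}\label{eq:finite}
\V_Y(T)-\V_Z(T)\to0\qquad\text{in probability.}
\end{equation}

\step{Arbitrary sets}
Keep the $\lambda_i$ in a fixed finite set, and let $T$ be any subset of the unit ball. The data matrix may have operator norm much larger than $\sqrt n$. We therefore use random rounding, as in Livshyts (2021), instead of an ordinary net.

Fix $\eps\in(0,1)$. Let $T^-$ be the set of points of $(\eps/\sqrt p)\mathbb Z^p$ within distance $\eps$ of some point of $T$. It has at most $(C/\eps)^p$ elements. For $\tilde x\in T^-$, put
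\[
\phi^-(\tilde x,r)=\inf\{\phi(x,r):x\in T,\ \|x-\tilde x\|\le\eps\}.
\]
This function is admissible. Given $x\in T$, round its coordinates independently and without bias to neighboring lattice values, and call the result $\tilde x$. Then $\|x-\tilde x\|\le\eps$, and the average of $q(\tilde x)$ over the rounding is at most $q(x)+\eps^2(np)^{-1}\sum_i\tau_i\|Y_i\|^2$. Also $\phi^-(\tilde x,\mh'\tilde x)\le\phi(x,\mh'x)+L\eps\|\mh\|$.

Next, for each $\tilde x\in T^-$ and each $r\in\eps\mathbb Z\cap[-n,n]$, choose $x\in T$ with $\|x-\tilde x\|\le\eps$ and $\phi(x,r)\le\phi^-(\tilde x,r)+\eps$. These points form a set $T^+\subset T$ with $\log|T^+|=O(n)$. In both models,
\[
\V(T^-,\phi^-)-\eps\,O_P(1)\le\V(T,\phi)\le\V(T^+,\phi).
\]
In the reference model $\|\mathbf Z\|_{\mathrm{op}}/\sqrt n$ and $\|\mh\|$ are $O_P(1)$, so we also have
\[
\V_Z(T^+,\phi)\le\V_Z(T^-,\phi^-)+\eps\,O_P(1).
\]
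The $O_P(1)$ terms do not depend on $\eps$, $T$ or $\phi$. Apply \eqref{eq:finite} to $(T^-,\phi^-)$ and to $(T^+,\phi)$, and let $\eps\to0$. This proves \eqref{eq:finite} for $T$.

\step{General $\lambda_i$}
The following reductions apply to both models. Let $I=\{i:|\lambda_i|\notin[1/K,K]\}$, and put
\[
\vartheta=\frac1n\sum_{i\in I}\tau_i,\qquad\mh_I=\frac1n\sum_{i\in I}\lambda_iY_i .
\]
By (L), $\vartheta\to0$ as $K\to\infty$, uniformly in $n$. Also $\E\|\mh_I\|^2=\vartheta p/n$.

Let $\V^0$ be the value obtained by setting $\lambda_i=0$ for $i\in I$. Clearly $\V\ge\V^0-L\|\mh_I\|$. A near-minimizer for $\V^0$ is independent of the rows in $I$, so $\E\V\le\E\V^0+\vartheta+L\E\|\mh_I\|$. Hence
\[
\E|\V-\V^0|\le\vartheta+3L(\vartheta p/n)^{1/2}.
\]

Now round the remaining $\lambda_i$ toward zero, to numbers of the form $\pm(1+\eps)^j$ with $\eps\le1$. Denote the new quantities by a superscript $1$. Then $q^1\le q^0\le(1+3\eps)q^1$ and $\E\|\mh^0-\mh^1\|^2\le\eps^2\bar\tau p/n$. Since $\phi(x,r)\ge-L|r|$, we get
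\[
|\V^0-\V^1|\le3\eps(\V^1+L\|\mh^1\|)+L\|\mh^0-\mh^1\|=\eps\,O_P(1).
\]
The rounded weights lie in a fixed finite set, so the previous step applies to $\V^1$. Letting $\eps\to0$ and $K\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
If $(0,0)\in Q$, take $\fdet=0$. Otherwise, for $t\ge0$, let $A_t$ be the set of triples
\[
(x,b,\bar s)=\frac{(\Sigma^{1/2}w,\ r-\mu'w,\ s)}{\sigma(w)+s}
\]
with $(w,r)\in Q$, $0\le s\le\sqrt t$, $\sigma(w)+s>0$ and $|b|\le B$. Note that $\|x\|+\bar s=1$. Put $L=(B^2+2)/\eta$, which is at least $2B$, and
\[
\V_Y(t)=\inf_{A_t}\bigl\{q(x)-b^2-\bar s^2+L|\mh'x-b|\bigr\}.
\]
When $A_t$ is nonempty, minimizing first over $(b,\bar s)$ puts this in the form of Theorem~\ref{thm:main}. We make two observations.

First, if $\femp(Q)<t$ and $\|\mh\|\le B$, then $\V_Y(t)\le0$. To see this, take a feasible $w$ with $\hat\sigma(w)^2<t$, set $r=\hat\mu'w$ and $s=\hat\sigma(w)$, and use \eqref{eq:white}.

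Second, if $\V_Y(t)<\eta^2$, then $\femp^\eta(Q)\le t$. Indeed, take a triple at which the objective is below $\eta^2$. It satisfies $L|\mh'x-b|\le B^2+2$, so $|\mh'x-b|\le\eta$. Since $b^2-(\mh'x)^2\le2B|\mh'x-b|$, it also satisfies $q(x)-(\mh'x)^2\le\bar s^2+\eta^2$. Undoing the normalization gives the two relaxed constraints.

Define $\fdet=\inf\{t\ge0:\med\V_Z(t)\le\eta^2/2\}$. The function $\V_Y(t)$ is nonincreasing in $t$. By Theorem~\ref{thm:main}, there is a sequence $\eps_n\to0$, not depending on $t$, $\mu$, $\Sigma$ or $Q$, such that
\[
P(\V_Y(t)<\eta^2)\ge1-\eps_n\ \text{ for }t>\fdet,\qquad P(\V_Y(t)>0)\ge1-\eps_n\ \text{ for }t<\fdet .
\]
The events in each family are nested. Let $t\to\fdet$, and use the two observations and \eqref{eq:B}.
\end{proof}

\section{Efficient frontiers and the role of the assumptions}\label{sec:frontier}

In Sections~\ref{sec:lin}--\ref{sec:convex}, $Y$ satisfies (UI) and (QF). The $\lambda_i$ are i.i.d., nonzero and independent of the $Y_i$, and $\tau_i$ has law $G$ with mean one.

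We use the following facts from EK (Theorems 4.1, 4.3 and 4.6 and Lemma B.1). Consider the reference model in dimension $d$, with $\Sigma=\id_d$ and $d/n\to a\in(0,1)$. For deterministic unit vectors $v$, in probability,
\begin{equation}\label{eq:facts}
v'\Sh^{-1}v\to\sca(a),\qquad\mh'\Sh^{-1}v\to0,\qquad\mh'\Sh^{-1}\mh\to\kappa(a).
\end{equation}
Moreover, the smallest eigenvalue of $\Sh$ exceeds a positive constant with probability tending to one. By Theorem~\ref{thm:main}, applied to the unit sphere of a subspace, this last fact also holds for our data, restricted to any deterministic subspace of dimension $d$.

\subsection{Any number of linear equality constraints}\label{sec:lin}

\begin{theorem}\label{thm:lin}
Consider the empirical version of \eqref{eq:QP}, with $v_1,\dots,v_{k-1}$ linearly independent and $U\ne0$. If $(p-k)/n\to a\in(0,1)$, then
\[
\frac{\femp}{U'\bigl(\sca(a)M+\kappa(a)e_ke_k'\bigr)^{-1}U}\to1\qquad\text{in probability.}
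\]
\end{theorem}

For fixed $k$ this is \eqref{eq:EK}, now without normality and without conditions on the size or conditioning of $M$. The theorem also allows $k$ to be of order $n$, and $p$ to exceed $n$.

\begin{proof}
After a change of coordinates, $\Sigma=\id_p$. Let $\mathcal A$ be the affine space defined by the first $k-1$ constraints, and let $\Ec$ be its linear span. The dimension $d$ of $\Ec$ is $p-k+1$ or $p-k+2$. Either $\mathcal A=\Ec$, or $\mathcal A=\{w\in\Ec:v'w=1\}$ for some $v\in\Ec$. A subscript $\Ec$ will denote projection or restriction to $\Ec$.

Let $F$ have two orthonormal columns in $\Ec$ whose span contains $\mu_\Ec$ and, in the second case, $v$. Put $\hat F=(F,\mh_\Ec)$. For fixed $\alpha\in\R^3$,
\[
-\alpha'\hat F'\Sh_\Ec^{-1}\hat F\alpha=\min_{w\in\Ec}\{w'\Sh w-2\alpha'\hat F'w\}.
\]
In both models, the eigenvalue bound and \eqref{eq:B} confine the minimizer to a fixed ball with high probability. So Theorem~\ref{thm:main} applies. With \eqref{eq:facts} and polarization, it gives
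\[
\hat F'\Sh_\Ec^{-1}\hat F\to D:=\operatorname{diag}(\sca(a),\sca(a),\kappa(a))\qquad\text{in probability.}
\]

Within $\Ec$, the constraints read $A'\hat F'w=U_0$, where $U_0$ is deterministic and $A$ is a deterministic matrix with three rows and full column rank. Hence
\[
\femp=U_0'(A'\hat F'\Sh_\Ec^{-1}\hat FA)^{-1}U_0=(1+o_P(1))\,U_0'(A'DA)^{-1}U_0 .
\]
Finally, $U_0'(A'DA)^{-1}U_0$ and the denominator in the theorem are both equal to
\[
\min\bigl\{\|w\|^2/\sca(a)+b^2/\kappa(a):w\in\mathcal A,\ b\in\R,\ \mu'w+b=u_k\bigr\}.\qedhere
\]
\end{proof}

\subsection{Gaussian versus elliptical data under arbitrary constraints}

For a set $\C\subset\R^p$, let $\femp=\inf_\C w'\Sh w$ and $\ftheo=\inf_\C w'\Sigma w$. As in the Introduction, the superscripts $(E)$ and $(G)$ refer to the reference model and to the Gaussian model.

\begin{theorem}\label{thm:order}
Let $\rho<1$. For any sequence of deterministic sets $\C$ with $0<\ftheo<\infty$,
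\[
\femp=(1+o_P(1))\femp^{(E)},\qquad\femp^{(E)}\le(1+o_P(1))\femp^{(G)},\qquad\femp^{(G)}\le(1+o_P(1))\ftheo .
\]
\end{theorem}

\begin{proof}
Rescale so that $\ftheo=1$. Evaluating at a point that nearly attains $\ftheo$ shows that the three empirical values are at most $1+o_P(1)$. By the eigenvalue bound, with high probability they are bounded away from zero, and they are unchanged if $\C$ is intersected with $\{\sigma\le R\}$ for a large fixed $R$. Let $T$ be this intersection in the coordinates $x$. Theorem~\ref{thm:main} gives the first relation.

It remains to prove the second. Condition on the $\lambda_i$. The function
\[
\Phi(\tau_1,\dots,\tau_n)=\E\inf_{x\in T}\frac1n\sum_i\tau_i(Z_i'x)^2
\]
is concave, symmetric and homogeneous, so it is at most $\bar\tau\Phi(\ebold)$. The infimum inside the expectation is nonnegative and at least $\femp^{(E)}$, and it concentrates by Theorem~\ref{thm:main}. Hence $\femp^{(E)}\le\Phi(\ebold)+o_P(1)$.

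In the Gaussian model, $n\Sh$ is a Wishart matrix with $n-1$ degrees of freedom. Adding one independent row raises the expected infimum by at most $R^2/n$. So $\Phi(\ebold)\le\E\inf_T\hat\sigma^2+R^2/n$, the expectation being taken in that model. This last infimum concentrates and is bounded in $L^2$, so its mean is $\femp^{(G)}+o_P(1)$.
\end{proof}

\subsection{Convex constraints}\label{sec:convex}

Under convex constraints, the functions $\sca$ and $\kappa$ still describe the frontier. They are now evaluated at an effective dimension ratio, which is found by optimization. For given $\gamma$, let
\[
\Psi(r,\omega)=\sup_{0<a<1}\Bigl\{\frac{r^2-\omega_+^2/a}{\sca(a)}-\gamma^2\kappa(a)\Bigr\}.
\]

\begin{theorem}\label{thm:convex}
Let $\rho\in(0,\infty)$ and fix $R$. Let $\C$ be nonempty, compact and convex, with $\sigma\le R$ on $\C$. Let $c$ be convex and continuous, and let $|\gamma|\le R$. Then the value of \eqref{eq:MV} is $\E W+o_P(1)$, where
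\[
W=\min_{w\in\C}\Bigl\{\Psi\bigl(\sigma(w),\,g'\Sigma^{1/2}w/\sqrt n\bigr)-2\gamma\mu'w+c(w)\Bigr\}.
\]
\end{theorem}

We use the convex Gaussian min--max theorem [Gordon (1988); Thrampoulidis, Oymak and Hassibi (2015), Theorem 3]. Let $x$ and $u$ range over compact convex sets, and let $\psi$ be continuous and convex--concave. With $g,h$ independent standard Gaussian vectors, put
\[
\mathcal P=\min_x\max_u\{u'\mathbf Zx+\psi(x,u)\},\qquad\mathcal Q=\min_x\max_u\{\|x\|h'u-\|u\|g'x+\psi(x,u)\}.
\]
Then $P(\mathcal P<t)\le2P(\mathcal Q\le t)$ and $P(\mathcal P>t)\le2P(\mathcal Q\ge t)$ for all $t$.

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
By Theorem~\ref{thm:main}, we may work in the reference model. Put $x=\Sigma^{1/2}w$, $\ell(x)=c(w)-2\gamma\mu'w$ and $\Lambda=\operatorname{diag}(\lambda_i)$.

\step{The auxiliary problem}
The value of \eqref{eq:MV} is $\mathcal P=\min_x\{J(\mathbf Zx)+\ell(x)\}$, where
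\[
J(z)=\max_{y\perp\ebold}\frac{2(y-\gamma\ebold)'\Lambda z-\|y\|^2}n=\gamma^2+\min_{b\in\R}\Bigl\{\frac{\|\Lambda z-b\ebold\|^2}n-2\gamma b\Bigr\}.
\]
Condition on $\Lambda$, and apply the min--max theorem with $u=2\Lambda(y-\gamma\ebold)/n$. To have a compact set, restrict $y$ to a ball and let its radius tend to infinity at fixed $n$. For each realization, both values are eventually unaffected by the restriction.

Put $r=\|x\|$ and $\omega=g'x/\sqrt n$. If $\omega\ge0$, the minimax theorem shows that the inner maximum in $\mathcal Q$ is $\ell(x)+\Psi_n(r,\omega)$, where
\[
\Psi_n(r,\omega)=\min\{J(z):\|z-rh\|\le\omega\sqrt n\}.
\]
If $\omega<0$, the inner maximum is at least $\ell(x)+\Psi_n(r,0)$.

\step{The limit of $\Psi_n$}
By Lagrange duality, $\Psi_n(r,\omega)=\sup_{\theta>0}\{N_n(\theta)-\omega^2/\theta\}$, where
\[
N_n(\theta)=\min_z\Bigl\{J(z)+\frac{\|z-rh\|^2}{n\theta}\Bigr\}=\gamma^2+\min_b\Bigl\{\frac1n\sum_i\frac{(r\lambda_ih_i-b)^2}{1+\theta\tau_i}-2\gamma b\Bigr\}.
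\]
By the uniform law of large numbers, $N_n$ converges in probability, uniformly for bounded $\theta$, $r$ and $\gamma$, to
\[
N(\theta)=r^2\int\frac{\tau\,dG(\tau)}{1+\theta\tau}-\gamma^2\kappa(a),\qquad\text{where } a=\int\frac{\theta\tau\,dG(\tau)}{1+\theta\tau}.
\]
By \eqref{eq:s}, $\theta=a\sca(a)$, so that $\Psi(r,\omega)=\sup_{\theta>0}\{N(\theta)-\omega_+^2/\theta\}$. Both $N_n$ and $N$ are nonincreasing. Restricting either supremum to $\theta\le K$ therefore costs at most $\omega^2/K$. Hence $\Psi_n\to\Psi$ in probability, uniformly for bounded $r,\omega\ge0$.

Restricting to $\theta\in[1/K,K]$ changes $\Psi$ by at most $\omega^2/K+N(0)-N(1/K)$. After this restriction, $W$ is a function of $g$ whose gradient has norm at most $2KR^2\|g\|/n$. The Gaussian Poincar\'e inequality, followed by $K\to\infty$, gives $W-\E W\to0$ in probability.

\step{Conclusion}
We have shown that $\mathcal Q\ge\E W-o_P(1)$, so $\mathcal P\ge\E W-o_P(1)$.

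For the upper bound, let $v_0=\min_x\{\|x\|^2+\ell(x)\}$ be the population value. The law of large numbers at its minimizer gives $\mathcal P\le v_0+o_P(1)$. Let $x^*$ attain $W$. If $g'x^*\ge0$, then $\mathcal Q\le W+o_P(1)$. If $g'x^*<0$, then $W\ge v_0$, since $\Psi(r,\omega)=r^2$ for $\omega\le0$. In both cases,
\[
\min(\mathcal Q,v_0)\le\E W+o_P(1).
\]
Fix $\eta>0$. If $v_0\le\E W+\eta$, then $\mathcal P\le\E W+\eta+o_P(1)$ directly. Otherwise $\mathcal Q\le\E W+\eta$ with high probability, and the min--max theorem gives the same bound.
\end{proof}

\paragraph{The ordering can be reversed.}
Take $\mu=0$, $\Sigma=\id_p$ and $c=0$, and let $\C$ be the unit ball. The limit of \eqref{eq:MV} is $\min_{0\le r\le1}\Psi(r,r\sqrt\rho)$. For Gaussian data, $N(\theta)=r^2/(1+\theta)-\gamma^2\theta$, and taking $r=1$ shows that the limit is at most $1-2\gamma\sqrt\rho$.

Now let $\tau$ be bounded and not constant. Then $\kappa(a)=\theta-\theta^2\operatorname{var}(\tau)+O(\theta^3)$ as $\theta\to0$. The choice $\theta=r\sqrt\rho/\gamma$ gives
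\[
\Psi(r,r\sqrt\rho)\ge r^2\bigl(1+\rho\operatorname{var}(\tau)\bigr)-2\gamma r\sqrt\rho-O(1/\gamma).
\]
For large $\gamma$, the limit is thus at least $1+\rho\operatorname{var}(\tau)-2\gamma\sqrt\rho-O(1/\gamma)$. In this example, it is the Gaussian data that give the more optimistic answer.

\subsection{On the assumptions}

We now take $\lambda_i=1$ and $\Sigma=\id_p$, and we assume only that $Y$ is centered and isotropic. For a subspace $\Ec$ of dimension $d<n$ and a unit vector $v\in\Ec$, put
\[
f(\Ec,v)=\inf\{w'\Sh w:w\in\Ec,\ v'w=1\}.
\]
The population value is $1$. For Gaussian data, $f(\Ec,v)$ has the law of $\chi^2_{n-d}/n$.

\begin{theorem}\label{thm:nec}
Suppose that $f(\Ec,v)\ge1-a-o_P(1)$ for every $a\in(0,\min(\rho,1))$ and every sequence $(\Ec,v)$ with $d/n\to a$. Then \textup{(QF)} holds. Consequently, under \textup{(UI)}, the conclusion of Theorem~\ref{thm:main} holds if and only if \textup{(QF)} does.
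\end{theorem}

So whenever (QF) fails, some program with linear equality constraints underestimates risk by more than the Gaussian factor. The proof adapts the use of Jensen's inequality in Yaskov (2016).

\begin{proof}
Fix $a\le1/2$ with $a<\rho$, and $t>0$. Write $\kappa=\kappa(a)$, and let $d=\lfloor an\rfloor$. Let $y_i$ be the projection of $Y_i$ on $\Ec$. Put $A=n^{-1}\sum_iy_iy_i'$ and $A_1=A-y_1y_1'/n$, viewed as operators on $\Ec$.

Since $A\succeq\Sh_\Ec$, we have $v'(A+t)^{-1}v\le\min(1/t,1/f(\Ec,v))$. The hypothesis holds along every sequence, and hence uniformly in $(\Ec,v)$. Averaging over an orthonormal basis of $\Ec$ gives
\[
d^{-1}\,\E\tr(A+t)^{-1}\le1+\kappa+o(1).
\]
The same bound holds for $A_1$, since the two traces differ by at most $1/t$.

Let $\zeta=y_1'(A_1+t)^{-1}y_1/n$. Then $\E\zeta\le\kappa+o(1)$. By the Sherman--Morrison formula and symmetry,
\[
\E\frac\zeta{1+\zeta}=\frac1n\E\tr\bigl(A(A+t)^{-1}\bigr)\ge a-t\kappa-o(1).
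\]
Take expectations in the identity
\[
\frac\zeta{1+\zeta}=a+\frac{\zeta-\kappa}{(1+\kappa)^2}-\frac{(\zeta-\kappa)^2}{(1+\kappa)^2(1+\zeta)} .
\]
We get $\E[(\zeta-\kappa)^2/(1+\zeta)]\le(1+\kappa)^2t\kappa+o(1)$. By the Cauchy--Schwarz inequality, $\E|\zeta-\kappa|\le C\sqrt t+o(1)$.

Let $l_1,\dots,l_d$ be the eigenvalues of $A_1+t$. Their average has expectation at most $1+t$. We have $|l^{-1}-1|=l^{-1/2}(l^{-1}+l-2)^{1/2}$. By isotropy and the Cauchy--Schwarz inequality,
\[
\E\Bigl|\zeta-\frac{\|y_1\|^2}n\Bigr|\le\frac1n\E\sum_j|l_j^{-1}-1|\le a\sqrt{(1+\kappa)(\kappa+t)}+o(1).
\]
Let $t\to0$ and use $\kappa-a=a\kappa$. We obtain $\E\bigl|\|y_1\|^2-d\bigr|/n\le Ca^{3/2}+o(1)$, uniformly in $\Ec$.

Any orthogonal projection $\Pi$ is a sum of at most $p/d$ projections of rank $d$ and one of smaller rank. Hence
\[
\frac1n\E|Y'\Pi Y-\tr\Pi|\le C\rho\sqrt a+2a+o(1).
\]
Let $a\to0$. Every matrix between $0$ and $\id_p$ is a convex combination of projections, so (QF) follows.

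For the last statement, suppose that (UI) and the conclusion of Theorem~\ref{thm:main} hold. Applied to the unit sphere of $\Ec$, that conclusion bounds $\Sh_\Ec$ from below. The infimum defining $f(\Ec,v)$ can then be restricted to a fixed ball, and a second application gives $f(\Ec,v)\to1-a$. So (QF) holds by the first part. The converse is Theorem~\ref{thm:main}.
\end{proof}

\paragraph{Assumption (UI) cannot be dropped.}
Let $k_n=\frac12\log n$. Let the coordinates of $Y$ be independent, equal to each of $\pm\sqrt{n/k_n}$ with probability $k_n/(2n)$, and zero otherwise. For $0\preceq A\preceq\id_p$ we have $\operatorname{var}(Y'AY)\le pn/k_n+2p=o(p^2)$, so (QF) holds.

A given coordinate vanishes in all $n$ observations with probability about $n^{-1/2}$. So, with high probability, some asset has zero sample variance. For $T=\{e_1,\dots,e_p\}$ and $\phi=0$, we then have $\V_Y=0$, whereas $\V_Z\to1$. Even under the single constraint $\ebold'w=1$, we get $\femp=0$.

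\section{Conclusion}

The first-order behavior of a plug-in quadratic program depends on the law of $Y$ only through its covariance, whatever the constraints, as soon as (UI) and (QF) hold. Under (UI), nothing weaker than (QF) will do. The risk underestimation found by EK is therefore a consequence of the concentration of quadratic forms, and not of normality. Any first-order computation of the optimal value for elliptical data carries over to this class, including computations for nonconvex programs.

Several points are not settled here. We give no rate of convergence, and our explicit formulas are limited to convex constraints. Assumption (UI) cannot be removed, but we do not claim that it is necessary for each individual law. Finally, EK also treats observations that are correlated in time, the bootstrap, and weights $\tau_i$ that need not satisfy (L). We have not extended those results.

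\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Abbasi, E., Salehi, F. and Hassibi, B. (2019). Universality in learning from linear measurements. arXiv:1906.08396.
\item Bai, Z., Liu, H. and Wong, W.-K. (2009). Enhancement of the applicability of Markowitz's portfolio optimization by utilizing random matrix theory. \emph{Math. Finance} \textbf{19}.
\item Bodnar, T., Hautsch, N., Okhrin, Y. and Parolya, N. (2024). Consistent estimation of the high-dimensional efficient frontier. arXiv:2409.15103.
\item Chatterjee, S. and Dembo, A. (2016). Nonlinear large deviations. \emph{Adv. Math.} \textbf{299}.
\item Diaconis, P. and Freedman, D. (1984). Asymptotics of graphical projection pursuit. \emph{Ann. Statist.} \textbf{12}.
\item El Alaoui, A. and Montanari, A. (2022). An information-theoretic view of stochastic localization. \emph{IEEE Trans. Inform. Theory} \textbf{68}.
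\item Eldan, R. (2018). Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations. \emph{Geom. Funct. Anal.} \textbf{28}.
\item Eldan, R. (2020). Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation. \emph{Probab. Theory Related Fields} \textbf{176}.
\item El Karoui, N. (2010). High-dimensionality effects in the Markowitz problem and other quadratic programs with linear constraints: Risk underestimation. \emph{Ann. Statist.} \textbf{38} 3487--3566. arXiv:1211.2917.
\item El Karoui, N. and K\"osters, H. (2011). Geometric sensitivity of random matrix results: Consequences for shrinkage estimators of covariance and related statistical methods. arXiv:1105.1404.
\item Gordon, Y. (1988). On Milman's inequality and random subspaces which escape through a mesh in $\R^n$. \emph{Lecture Notes in Math.} \textbf{1317} 84--106.
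\item Koehler, F. and Sohn, Y. (2026). Universality and sharp thresholds for ellipsoid fitting. arXiv:2608.27372.
\item Kondor, I., Papp, G. and Caccioli, F. (2017). Analytic solution to variance optimization with no short-selling. arXiv:1612.07067.
\item Korada, S. B. and Montanari, A. (2011). Applications of the Lindeberg principle in communications and statistical learning. \emph{IEEE Trans. Inform. Theory} \textbf{57}.
\item Livshyts, G. V. (2021). The smallest singular value of heavy-tailed not necessarily i.i.d. random matrices via random rounding. arXiv:1811.07038.
\item Markowitz, H. (1952). Portfolio selection. \emph{J. Finance} \textbf{7} 77--91.
\item Montanari, A. and Saeed, B. (2022). Universality of empirical risk minimization. arXiv:2202.08832.
\item Oymak, S. and Tropp, J. A. (2018). Universality laws for randomized dimension reduction, with applications. \emph{Inf. Inference} \textbf{7} 337--446.
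\item Pajor, A. and Pastur, L. (2009). On the limiting empirical measure of eigenvalues of the sum of rank one matrices with log-concave distribution. \emph{Studia Math.} \textbf{195}.
\item Sudakov, V. N. (1978). Typical distributions of linear functionals in finite-dimensional spaces of high dimension. \emph{Soviet Math. Dokl.} \textbf{19}.
\item Thrampoulidis, C., Oymak, S. and Hassibi, B. (2015). Regularized linear regression: A precise analysis of the estimation error. \emph{Proc. 28th Conference on Learning Theory}.
\item Yaakoubi, M. C., Louart, C., Tiomoko, M. and Liao, Z. (2026). Characterization of Gaussian universality breakdown in high-dimensional empirical risk minimization. arXiv:2604.03146.
\item Yaskov, P. (2016). The necessary and sufficient conditions in the Marchenko--Pastur theorem. arXiv:1511.02711.
\item Zhang, T., Louart, C., Tiomoko, M. and Liao, Z. (2026). An asymptotic one-sample surrogate for non-Gaussian ERM with general convex regularization. arXiv:2611.27754.
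\end{list}

\end{document}
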